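\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cN{{\cal N}}
\def\Dc{D_{\rm cl}}

\begin{document}

\title{How well can any experiment detect the squeezing of relic
gravitational waves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation leaves relic gravitational waves in a squeezed state whose
statistics are not stationary. Allen, Flanagan and Papa argued that a
detector would need about the age of the Universe to notice this. We ask
how well the best measurement allowed by quantum mechanics could do, given
noise-free access to the field throughout a causal diamond. For a flat
spectrum and large squeezing, the optimal probability of telling the
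squeezed background from a stationary one is $(1+D)/2$, with
$D\simeq T^2/(12\pi\eta^2)$ for a duration $T$ much shorter than the
conformal age $\eta$. A closed-form bound shows that an experiment as long
as the conformal age succeeds less than $51\%$ of the time. The $T^2$ bound
extends to smooth spectra, but not to all spectra. For any smooth expansion
history that starts with radiation, there is a sharp threshold in the size
of the observed region. On a ball larger than the particle horizon the two
backgrounds are perfectly distinguishable in the large-squeezing limit. On
any smaller ball, the effect of randomizing every phase above a wavenumber
$k_c$ vanishes faster than any power of $1/k_c$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Gravitational waves cross the Universe almost without interacting, so a
relic background of them preserves a record of the process that made it.
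Inflation makes such a background by amplifying vacuum fluctuations
\cite{G75}. Phase transitions, strings and astrophysical sources make
others, and over the band of one detector their spectra may look alike. A
signature of inflation other than the spectrum would therefore be valuable.

Grishchuk and Sidorov identified one \cite{GS}. The gravitons are created in
pairs of opposite momenta, in a squeezed state. They form standing waves
with a common temporal phase, so the background is Gaussian but not
stationary. Grishchuk suggested that interferometers could exploit this
\cite{G98}.

Allen, Flanagan and Papa (AFP) \cite{AFP} found otherwise; see also
Ref.~\cite{PS}. For a scalar field in $1+1$ dimensions observed at one
point, they estimated that the expected log-likelihood ratio of the two
hypotheses is at most of order unity when the observation is short compared
with the age of the Universe. For two interferometers, they showed that the
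non-stationary part of the correlation function averages out. They argued
that longer experiments would also have difficulty.

Later work has filled in the physical picture. Bose and Grishchuk \cite{BG}
compared standing and travelling waves through their effect on the cosmic
microwave background (CMB). Campo and Parentani \cite{CP} used wave packets
to follow the members of a pair as they move apart; a related position-space
description of the acoustic peaks is given in Ref.~\cite{BB}. Contaldi and
Magueijo \cite{CM} proposed an interferometric test for standing waves,
while Margalit, Contaldi and Pieroni \cite{MCP} found that density
perturbations scramble the phases above about $10^{-12}$~Hz. Closest to our
subject, Miyauchi {\it et al.} \cite{M26} showed, in a narrow wave-packet
approximation, that the effective mode seen by a detector is thermal because
its partner never reaches the detector. They concluded that extending the
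observation into the future does not help.

These arguments do not give the success probability of the best experiment,
nor a bound that covers all experiments. The distinction matters because any
region contains infinitely many modes, and combining them can be decisive.

In this paper we treat the question as one of optimal quantum state
discrimination in $3+1$ dimensions, with no limit on bandwidth, sensitivity
or number of detectors. For a flat spectrum we find the exact leading
behavior of the optimal success probability for short experiments, a
measurement that attains it, and a closed-form bound for long experiments
(Theorem~\ref{t:flat}). For general spectra we give an explicit bound
(Theorem~\ref{t:spec}), and show by example that some smoothness is needed.
For a general expansion history we prove that there is a sharp threshold at
the particle horizon (Theorem~\ref{t:frw}).

Two ingredients have precedents outside cosmology. Our inequality for
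Gaussian states is a basis-independent version of one due to Bittel {\it et
al.} \cite{Bittel}. Our one-dimensional problem is related to work on the
near-independence of fractional Brownian motion on disjoint intervals, and
on its even and odd parts \cite{NS,Picard}.

Section~\ref{s:flat} sets up the problem and treats the flat spectrum.
Section~\ref{s:general} relaxes the assumptions on the spectrum and on the
expansion. Appendix~\ref{a:multi} derives the multipole decomposition,
Appendix~\ref{a:sums} evaluates some sums and integrals, and
Appendix~\ref{a:gauss} proves the inequality for Gaussian states.

Our results concern free, linearized waves on a homogeneous background. The
numerical constants are obtained with the expansion neglected during the
measurement. Theorem~\ref{t:frw} does not make this approximation, but we
have not computed its constants.

\section{Detectability analysis for a flat spectrum}
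\label{s:flat}

\subsection{Stationary and squeezed states}

Let $\eta$ be conformal time, with the scale factor $a$ equal to one today
and proportional to $\eta$ in the radiation era. As in Appendix A of AFP, we
first treat $a$ as constant at late times. The metric perturbation $h_{ab}$
is then a transverse traceless (TT) solution of the flat wave equation. We
consider zero-mean Gaussian states with
\be
\langle a_A^\dagger({\bf k})a_B({\bf k}')\rangle
=n_k\,\delta_{AB}\,\delta^3({\bf k}-{\bf k}'),\qquad
\langle a_A({\bf k})a_B({\bf k}')\rangle
=c_k\,\delta_{AB}\,\delta^3({\bf k}+{\bf k}'),
\label{state}
\ee
where $A,B$ label circular polarizations. In the {\it squeezed} state
$n_k=|\beta_k|^2$ and $c_k=\alpha_k\beta_k^*$, where $\alpha_k,\beta_k$ are
the Bogoliubov coefficients. The {\it stationary} state has the same $n_k$
and $c_k=0$. Put
\be
P(k)=k^4\left(n_k+\tfrac12\right),\qquad M(k)=-k^4c_k .
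\ee
Apart from the zero-point term, $P$ is proportional to $\Omega_{\rm gw}$. In
the large-squeezing, or classical, limit one drops that term and treats
$h_{ab}$ as a random field.

An experiment that is deployed from ${\bf x}=0$ at time $\eta_-$, and
reports back there at $\eta_+$, is confined to the causal diamond
\be
|\eta-\eta_m|+|{\bf x}|<R,\qquad \eta_\pm=\eta_m\pm R .
\ee
Its duration is $T=2R$, and we write $r=R/\eta_m$. We allow any measurement
in the algebra generated by the linearized curvature in the diamond. Let $D$
be half the norm of the difference of the two states on this algebra. With
equal prior probabilities, the best probability of identifying the state is
$(1+D)/2$ \cite{Helstrom}. Equivalently, the detection probability of any
test exceeds its false-alarm probability by at most $D$. For classical
fields $D$ is the total variation distance.

To bound $D$, take finitely many linear observables, with symmetrized
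covariance matrices $\Sigma_0>0$ and $\Sigma_1$ in the two states. Let
$1+\lambda_j$ be the eigenvalues of $\Sigma_0^{-1}\Sigma_1$, and let $\cN$
be the supremum of $\sum_j|\lambda_j|$ over all such choices.
Appendix~\ref{a:gauss} shows that, for quantum and classical fields alike,
\be
D\le\cN/2\qquad\text{whenever}\quad\cN\le1/2 .
\label{DN}
\ee

Appendix~\ref{a:multi} decomposes the field into uncorrelated processes
$\psi_{lm\sigma}(u)$ of one variable, with $l\ge2$, $|m|\le l$ and parity
$\sigma=\pm1$. Writing $\psi(F)=\int F\psi\,du$ and
$\hat F(k)=\int Fe^{-iku}du$, their variances are
\be
\langle\psi_{lm\sigma}(F)^2\rangle=\int_0^\infty\frac{dk}{k}
\left[P\,|\hat F|^2+\sigma\Re\big(M\hat F^2\big)\right].
\label{var}
\ee
The decomposition has two further properties.
\begin{itemize}
\item[(i)] Every smeared curvature in the diamond is a sum
$\sum\psi_{lm\sigma}(F_{lm\sigma})$. Each $F_{lm\sigma}$ is real, smooth,
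supported in $(\eta_-,\eta_+)$, and orthogonal to all polynomials of degree
at most $l-2$.
\item[(ii)] The derivatives of the ten $l=2$ processes are, up to
normalization, the ten curvature components at ${\bf x}=0$. The electric
part ${\cal E}_{ab}$ has $\sigma=1$ and the magnetic part ${\cal B}_{ab}$
has $\sigma=-1$.
\end{itemize}

\subsection{The best measurement in principle}

Let de Sitter expansion give way to radiation at time $\eta_1$, as in AFP.
Matching the mode $e^{-ik\eta}[1+i/(k(2\eta_1-\eta))]$ and its derivative to
$\alpha_ke^{-ik\eta}+\beta_ke^{ik\eta}$ gives $\alpha_k=1+i/y-1/(2y^2)$ and
$\beta_k=e^{-2iy}/(2y^2)$, with $y=k\eta_1$. Hence
\be
P=P_0+\tfrac12k^4,\qquad M=P_0\,e^{2iy}(1-2iy-2y^2),\qquad
P_0=\frac1{4\eta_1^4}.
\label{model}
\ee
The large-squeezing limit is $\eta_1\to0$, in which $P=M=P_0$. (AFP use the
opposite sign of $M$, which only exchanges the two parities.) Let $\Dc(r)$
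be the total variation distance between the two classical fields in this
limit. For $0<r<1$ define
\be
N(r)=\frac1\pi\left[\frac{E(r)}{1-r^2}-K(r)\right]
+\frac{2}{\sqrt{1-r^2}}-2
=\frac54r^2+\frac{33}{32}r^4+\frac{235}{256}r^6+\cdots,
\label{Nr}
\ee
where $K$ and $E$ are the complete elliptic integrals of modulus $r$.

\begin{theorem}
\label{t:flat}
For the model (\ref{model}) the following hold.
\begin{itemize}
\item[(a)] If $\tilde r=R/(\eta_m-2\eta_1)$ lies in $(0,1)$ and
$N(\tilde r)\le1/2$, then $D\le N(\tilde r)/2$.
\item[(b)] As $r\to0$,
\be
\Dc=\frac{r^2}{3\pi}+O(r^4)=\frac{T^2}{12\pi\eta_m^2}+O(r^4).
\label{law}
\ee
If $r<1$ and $N(r)\le4$, then $\Dc\le N(r)/8$. Moreover $\Dc<1$ for all
$r<1$, and $\Dc=1$ for all $r>1$.
\item[(c)] For a fixed diamond with $r\neq1$, $D\to\Dc$ as $\eta_1\to0$.
\end{itemize}
\end{theorem}

{\it Proof of (a).} Put $u=\eta_m+Rv$, and let $T_j$ be the Chebyshev
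polynomials. For $\int F\,du=0$, the expansion
$-\ln|v-v'|=\ln2+\sum_{j\ge1}(2/j)T_j(v)T_j(v')$ gives
\be
\|F\|^2\equiv\int_0^\infty\frac{dk}{k}|\hat F|^2
=-\iint F(u)F(u')\ln|u-u'|\,du\,du'=\sum_{j\ge1}f_j^2,
\qquad f_j=\sqrt{\frac2j}\int F\,T_j(v)\,du .
\label{norm}
\ee
Multiples $F_j$ of $T_j(v)/\sqrt{1-v^2}$ form an orthonormal basis of the
completion in this norm. The stationary variance is at least
$P_0\sum f_j^2$. By property (i), multipole $l$ involves only $j\ge l-1$.
A given $j$ therefore occurs in
\be
2\sum_{l=2}^{j+1}(2l+1)=2j(j+4)
\label{count}
\ee
of the processes $\psi_{lm\sigma}$.

Now consider the term containing $M$ in Eq.~(\ref{var}). Its integrand is
entire, because $\hat F(0)=0$. Since $\eta_->\eta_1$, it decreases rapidly
in the fourth quadrant, and we may rotate the contour to $k=-i\kappa$:
\be
\Re\int_0^\infty\frac{dk}{k}M\hat F^2
=P_0\int_0^\infty\frac{d\kappa}{\kappa}\,\gamma(\kappa\eta_1)
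\left(\int Fe^{-\kappa u}du\right)^2,\qquad
\gamma(y)=e^{2y}(1-2y+2y^2).
\label{rot}
\ee
Here $1\le\gamma(y)\le e^{4y}$; the lower bound follows from
$\gamma'=4y^2e^{2y}$. Inserting
$e^{-zv}=I_0(z)+2\sum_{j\ge1}(-1)^jI_j(z)T_j(v)$, with $z=\kappa R$, turns
Eq.~(\ref{rot}) into $P_0\sum G^\gamma_{ij}f_if_j$, where
\be
G^\gamma_{ij}=2(-1)^{i+j}\sqrt{ij}\int_0^\infty\frac{dz}{z}\,
\gamma(z\eta_1/R)\,e^{-2z/r}I_i(z)I_j(z).
\ee
We write $G$ for this matrix with $\gamma$ replaced by one.

The matrix $G^\gamma$ is positive semidefinite, so the trace norm of its
restriction to $i,j\ge l-1$ equals the trace of that restriction. Neither
passing to a subspace of observables nor increasing $\Sigma_0$ can increase
$\sum|\lambda_j|$. Hence $\cN\le\sum_j2j(j+4)G^\gamma_{jj}$.
Appendix~\ref{a:sums} shows that
\be
\sum_{j\ge1}2j(j+4)\,G_{jj}=N(r).
\label{trace}
\ee
Replacing $\gamma(y)$ by $e^{4y}$ replaces $r$ by $\tilde r$. Thus
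$\cN\le N(\tilde r)$, and Eq.~(\ref{DN}) applies. \qed

{\it Proof of (b).} Let $r<1$. All classical observables are functions of
the variables $P_0^{-1/2}\psi_{lm\sigma}(F_j)$ with $j\ge l-1$. Their
covariance is $\delta_{ij}$ in the stationary case and
$\delta_{ij}+\sigma G_{ij}$ in the squeezed case. After diagonalization we
have independent normal variables, of variance $1$ in the first case and
$1\pm\lambda$ in the second. Each $\lambda\ge0$ occurs with both signs, and
the sum of $\lambda$ over all the variables is $N(r)$.

The largest value, $\lambda_1=\|G\|$, occurs in all ten $l=2$ processes.
Since $I_1(z)\ge z/2$,
\be
r^2/8\le G_{11}\le\lambda_1\le N(r)/10=r^2/8+O(r^4).
\ee
The remaining eigenvalues therefore sum to $O(r^4)$, and by Eq.~(\ref{DN})
they change the distance by $O(r^4)$.

For ten variables with variances $1\pm\lambda$, five of each sign, the
likelihood ratio is $1+\frac12\lambda(X-Y)+O(\lambda^2)$ in $L^1$. Here $X$
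and $Y$ are independent $\chi^2$ variables with five degrees of freedom, and
\be
\langle|X-Y|\rangle=\frac{4\,\Gamma(3)}{\sqrt\pi\,\Gamma(5/2)}
=\frac{32}{3\pi}.
\ee
The distance for these ten variables is thus
$8\lambda/(3\pi)+O(\lambda^2)$. Taking $\lambda=\lambda_1$ gives the upper
bound in Eq.~(\ref{law}). By property (ii), the ten variables
$\psi_{2m\sigma}(F_1)$ are mean-square limits of observables in the diamond.
They have $\lambda=G_{11}$, which gives the matching lower bound.

For finite $r$ with $N\le4$, the relative entropy is a sum over the $\pm$
pairs,
\be
S=-\frac12\sum\ln(1-\lambda^2)
\le\frac12\cdot\frac N2\cdot\frac{\lambda_1}{1-\lambda_1^2}
\le\frac{N^2}{40-0.4N^2}.
\ee
Pinsker's inequality $\Dc\le\sqrt{S/2}$ then gives $\Dc\le N/8$.

To locate the threshold we use
\be
\|F\|^2-\sum G_{ij}f_if_j=2\int_0^\infty\frac{dk}{k}(\Im\hat F)^2 .
\label{even}
\ee
The right side vanishes only if $F$ is even in $u$. For $r<1$ no nonzero
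distribution supported in $[\eta_-,\eta_+]$ is even. As $G$ is compact, it
follows that $\lambda_1<1$. Hence $S$ is finite and $\Dc<1$. For $r>1$ the
interval contains $u=0$ and supports a smooth even $F$ of zero mean. Then
$\psi_{2m,-}(F)$ vanishes identically in the squeezed case and has positive
variance in the stationary case, so $\Dc=1$. \qed

{\it Proof of (c).} For $r<1$, introduce a third state with $c_k=-n_k$. This
state and the stationary state are both obtained by displacing the vacuum by
the corresponding classical field. By convexity their distance is at most
$\Dc$. The variance in the third state is at least
$P_0(1-\lambda_1)\|F\|^2$. It differs from that in the squeezed state by
$\sigma P_0(G^\gamma-G)$, where $G^\gamma-G$ is positive semidefinite. The
sum (\ref{trace}) for $G^\gamma-G$ tends to zero by dominated convergence.
Equation (\ref{DN}) and the triangle inequality give $\limsup D\le\Dc$. For
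$r>1$ this is trivial.

Conversely, choose finitely many smeared curvatures whose classical distance
is within $\delta$ of $\Dc$. They can be measured jointly by heterodyning,
which adds Gaussian noise independent of $\eta_1$. After division by
$\sqrt{P_0}$, the outcomes converge in distribution to the classical
variables. Total variation distance is lower semicontinuous, so
$\liminf D\ge\Dc-\delta$. \qed

\subsection{The size of the effect in practice}

The proof identifies a test that is optimal to leading order. One averages
${\cal E}_{ab}$ and ${\cal B}_{ab}$ at a single site with the weight
$[R^2-(\eta-\eta_m)^2]^{1/2}$, and declares the background squeezed if the
electric average has the larger norm. Additional sites improve $\Dc$ only at
order $r^4$.

We take $4.6\times10^{10}$~yr for the present conformal age and
$6.3\times10^{10}$~yr for its limit in the infinite future, as in the
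standard $\Lambda$CDM model \cite{Planck}.
\begin{itemize}
\item For $T=1$~yr, $\Dc\approx1.3\times10^{-23}$. Without taking the
classical limit, part (a) gives $D<8\times10^{-23}$ for $\eta_1\ll\eta_m$.
\item A timing array with pulsars out to $10^4$ light years fits in a
diamond with $T\approx2\times10^4$~yr, for which
$\Dc\approx5\times10^{-15}$.
\item An experiment as long as the conformal age at its start has $r=1/3$
and $N\approx0.153$. It succeeds with probability below $51\%$.
\item An experiment that starts today and never stops has $r<0.16$ and
$N<0.033$. It succeeds with probability below $50.3\%$.
\end{itemize}
These numbers refer to the model (\ref{model}). The integral (\ref{rot}) is
dominated by $\kappa\sim1/\eta_m$, so the small residual signal comes from
horizon-sized waves, for which that model is only an idealization. We
therefore turn to more general models.

\section{General spectra and expansion histories}
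\label{s:general}

\subsection{Introduction}

A realistic spectrum is tilted, has breaks at changes of epoch, and is cut
off at high frequency. Section~\ref{s:spec} allows for such structure by
leaving $P$ and $M$ arbitrary. In a long experiment the waves also scatter
off the background curvature, and Sec.~\ref{s:frw} includes this exactly.

\subsection{Calculation for an arbitrary spectrum}
\label{s:spec}

Assume that $P$ and $M$ grow at most polynomially and that smeared
curvatures have finite variance. Define
\be
A=\inf_{k\ge1/T}P(k),\qquad
\Phi(\tau)=\Re\int_0^\infty k\,M(k)\,e^{-ik\tau}dk .
\ee
Up to a constant, the distribution $\Phi(\eta+\eta')$ is the non-stationary
part of the curvature correlation function at one site.

\begin{theorem}
\label{t:spec}
If $A>0$ and $\Phi$ is twice continuously differentiable on
$[2\eta_-,2\eta_+]$, then
\be
\cN\le A^{-1}\left(3.2\,T^2\max|\Phi|+0.96\,T^4\max|\Phi''|\right),
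\label{genN}
\ee
with the maxima taken over that interval. In particular, suppose that
$\eta_->0$, that $|k^jM^{(j)}(k)|\le B$ for $0\le j\le5$ and $k\ge1/\eta_+$,
and that $\int_0^{1/\eta_+}k|M|\,dk\le B/(2\eta_+^2)$. Then
\be
D\le\frac BA\left(\frac{4T^2}{\eta_-^2}+\frac{6T^4}{\eta_-^4}\right)
\label{genD}
\ee
whenever the right side is at most $1/4$.
\end{theorem}

\begin{proof}
The Chebyshev expansion of $e^{-izv}$ gives
\be
\int Fe^{-izv}du=\sum_{j\ge1}(-i)^j\sqrt{2j}\,J_j(z)f_j .
\label{JA}
\ee
Parseval's identity for the derivatives of $e^{iz\sin\theta}$ gives
$\sum_{j\ge1}j^2J_j^2=z^2/4$ and $\sum_{j\ge1}j^4J_j^2=z^2/4+3z^4/16$ for
real $z$. By the Cauchy--Schwarz inequality,
$\sum_{j\ge1}j^3J_j^2\le z^2(1+|z|)/4$ and
$|\hat F(k)|^2\le\frac12(kR)^2\|F\|^2$. Wavenumbers below $1/T$ thus supply
at most $1/16$ of the integral (\ref{norm}), and the stationary variance is
at least $\frac{15}{16}A\|F\|^2$.

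Write $F=H'$, with $H$ supported in the same interval. The non-stationary
term in Eq.~(\ref{var}) is $-\sigma\iint H(u)H(u')\Phi(u+u')\,du\,du'$.
Appendix~\ref{a:sums} constructs an expansion, valid for $|v|,|v'|\le1$ and
with real $z_a$,
\be
\Phi(u+u')=\sum_a\nu_a\,e^{-iz_a(v+v')},\qquad
\sum_a|\nu_a|\,(5+|z_a|)\le12\max|\Phi|+3.6\,T^2\max|\Phi''| .
\label{wiener}
\ee
Each exponential contributes $(\int He^{-izv}du)^2=-(R/z)^2(\int
Fe^{-izv}du)^2$, a form of rank one. By Eqs.~(\ref{count}) and (\ref{JA}),
its trace norm summed over all multipoles is
\be
\frac{4R^2}{z^2}\sum_{j\ge1}(j^3+4j^2)J_j(z)^2\le R^2(5+|z|).
\ee
The case $z=0$ follows by continuity. Summing over $a$ and dividing by
$15A/16$ gives Eq.~(\ref{genN}).

Under the hypotheses on $M$, Appendix~\ref{a:sums} shows that
$|\Phi|\le9.5B/\tau^2$ and $|\Phi''|\le196.5B/\tau^4$ on the interval.
Hence $\cN\le(B/A)(8T^2/\eta_-^2+12T^4/\eta_-^4)$, and Eq.~(\ref{DN}) gives
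Eq.~(\ref{genD}).
\end{proof}

No assumption of large occupation numbers was made. The ratio $B/A$ measures
the dynamic range of the spectrum and the roughness of its amplitude and
phase. Even $B/A=10^{12}$ gives $D<2\times10^{-9}$ for a one-year
experiment.

Appendix B of AFP states that a short observation fails whatever the
spectrum. Some smoothness is in fact necessary. In the classical limit take
\be
P=M=P_0\,(1+\cos2k\eta_m).
\ee
For $r<1$, the terms $1$ and $\frac12e^{-2ik\eta_m}$ in $M/P_0$ give the
compact matrices $G(r)$ and $\frac12G(r/2)$. The term
$\frac12e^{2ik\eta_m}$ pairs $F$ with its reflection about $\eta_m$ and
gives $\frac12\sum(-1)^jf_j^2$, which is not compact. The stationary
variance is at most $2P_0\|F\|^2$, so the difference of the covariances is
not Hilbert--Schmidt relative to it. By the Feldman--H\'ajek theorem
\cite{Bogachev}, two such Gaussian measures are mutually singular. Thus
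$D=1$ however small $T$ is, even with the $l=2$ data from a single site. The
example is fine-tuned, but it shows that poor frequency resolution alone
does not imply undetectability.

\subsection{Calculation for an arbitrary expansion history}
\label{s:frw}

Now let $a(\eta)$ be any smooth positive function for $\eta>0$ that is
proportional to $\eta$ at early times. The modes of $\mu_{ab}=a\,h_{ab}$
obey
\be
\mu''+(k^2-U)\mu=0,\qquad U=a''/a,
\ee
and $U$ vanishes near $\eta=0$. Let $g_k$ be the solution that equals
$e^{-ik\eta}$ at early times, and let $s_k=-\Im g_k$. We work in the
classical limit and use the modes $g_k$ to define the state (\ref{state}).
Let $k^4n_k$ be positive, proportional to $k^{n_T}$ above some $k_0$ for any
real tilt $n_T$, and such that $\int_0^{k_0}k^3n_k\,dk<\infty$.

The squeezed field has $c_k=-n_k$ and contains only the growing mode $s_k$.
Following Ref.~\cite{BG}, we compare it with a field whose phases are random
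in the radiation era. Randomizing the longest waves would introduce a large
decaying mode, so we leave them alone and take
\be
c_k=-n_k\,[1-w(k/k_c)],\qquad k_c\ge k_0 .
\label{comp}
\ee
Here $w$ is a fixed smooth function with values in $[0,1]$, equal to $0$
below $1$ and to $1$ above $2$. The observer is given $h_{ab}$ and $h'_{ab}$
on the ball $|{\bf x}|<R$ at time $\eta_m$, and hence the whole perturbation
in the domain of dependence of that ball.

\begin{theorem}
\label{t:frw}
Let $D$ be the total variation distance between these data for the squeezed
field and for the field (\ref{comp}).
\begin{itemize}
\item[(a)] If $R<\eta_m$, then $D<1$ for every $k_c$. For every $J$ there is
a constant $C_J$, independent of $k_c$, such that
$D\le C_J(k_c\eta_m)^{-J}$.
\item[(b)] If $R>\eta_m$, then $D=1$ for every $k_c$.
\end{itemize}
\end{theorem}

{\it Proof of (a).} We show that the difference of the covariances has a
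small smooth kernel, and that the squeezed covariance is bounded below.

Put $t=\eta-\eta_m$, and replace $\mu_{ab}$ by the flat-space wave with the
same data at $t=0$. The mode $g_k$ becomes $p_ke^{-ikt}+q_ke^{ikt}$, where
$p_k,q_k=\frac12(g_k\pm ig_k'/k)$ at $\eta_m$. By Appendix~\ref{a:multi},
each linear observable is a sum $\sum\xi_{lm\sigma}(F_{lm\sigma})$, where
$\xi'=\psi$. Each $F_{lm\sigma}$ is supported in $(-R,R)$ and is orthogonal
to polynomials of degree less than $l-2$, and to constants if $\sigma=-1$.

Comparing two-point functions, the squeezed field corresponds to flat-space
parameters $\tilde n_k=n_k|s_k+is_k'/k|^2$ and
$\tilde c_k=n_k(s_k+is_k'/k)^2$, with $s_k,s_k'$ evaluated at $\eta_m$. By
Eq.~(\ref{xivar}), its variances for the two parities are
\begin{align}
Q_+(F)&=2\int_0^\infty k\,n_k
\left(s_k\Re\hat F-k^{-1}s_k'\Im\hat F\right)^2dk,\nonumber\\
Q_-(F)&=2\int_0^\infty k\,n_k
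\left(s_k\Im\hat F+k^{-1}s_k'\Re\hat F\right)^2dk .
\label{Q}
\end{align}
The variance $Q^w_\sigma$ of the field (\ref{comp}) differs from $Q_\sigma$
by the form with kernel
\be
{\cal K}_\sigma(t,t')=\int_0^\infty dk\,k\,n_k\,w(k/k_c)\,
\Re\left[2p_kq_k\cos k(t-t')
+\sigma\,(p_k^2+q_k^{*2})\,e^{-ik(t+t')}\right].
\label{kernel}
\ee

{\it The kernel.} Define $b_0=1$ and $2ib_{j+1}'=b_j''-Ub_j$, with
$b_{j+1}(0)=0$. The sum $e^{-ik\eta}\sum_{j\le J}b_jk^{-j}$ equals $g_k$ at
early times and solves the mode equation up to $O(k^{-J})$. Variation of
constants and Gronwall's inequality show that it reproduces $g_k$ and
$g_k'/k$ at $\eta_m$ with error $O(k^{-J-1})$; this is the Liouville--Green
expansion \cite{Olver}. Hence $e^{ik\eta_m}p_k$ and $e^{ik\eta_m}q_k$ are
polynomials in $1/k$ up to errors of arbitrarily high order, with leading
terms $1$ and $0$.

The polynomial terms contribute to ${\cal K}_\sigma$, and to its
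derivatives, integrals $\int k^b\,w(k/k_c)e^{\mp ik\tau}dk$ with
\be
\tau=2\eta_m\pm t\pm t'\ \ge\ 2(\eta_m-R)>0 .
\ee
Repeated integration by parts makes these smaller than any power of $1/k_c$.
The error terms give absolutely convergent integrals over $k>k_c$, of as
high an order as we wish. So ${\cal K}_\sigma$ is smooth on $[-R,R]^2$, and
each of its derivatives is $O(k_c^{-J})$ for every $J$.

{\it The lower bound.} Complete the test functions, taken to have zero mean
if $\sigma=-1$, in the Sobolev norm
$\|F\|_*^2=\int_0^\infty(1+k)^{n_T-3}|\hat F|^2dk$. The forms (\ref{Q}) are
continuous in this norm, since the expressions in parentheses are
$O(k)\|F\|_*$ as $k\to0$. We claim that
\be
Q_\sigma(F)\ge C^{-1}\|F\|_*^2
\label{coercive}
\ee
for some $C>0$.

Fix one value of $k_c$. The integrand of $Q^w_\sigma$ is nonnegative, and
for $k>2k_c$ it is at least $kn_k(|p_k|-|q_k|)^2|\hat F|^2$, where
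$|p_k|-|q_k|\to1$. On functions of fixed compact support, a smooth kernel
defines a compact form, and so does the integral of $|\hat F|^2$ over a
bounded range of $k$. Thus (\ref{coercive}) holds up to a compact form.

If (\ref{coercive}) failed, there would be unit vectors on which $Q_\sigma$
tends to zero, with a weak limit $F$ obeying $Q_\sigma(F)=0$. This limit is
nonzero, since otherwise the compact form would also tend to zero. Now
$Q_+(F)=0$ forces $\Im\hat F$ to vanish at the positive zeros of $s_k$,
because $s_k'\ne0$ there. Since $s_k=\sin k\eta_m+O(1/k)$, there is such a
zero near $j\pi/\eta_m$ for each large $j$. The odd entire function
$\int F\sin kt\,dt$ therefore has at least $2\eta_m\varrho/\pi-O(1)$ zeros
in $|k|<\varrho$. It is also bounded by a polynomial times $e^{R|\Im k|}$.
For $R<\eta_m$, Jensen's formula then forces it to vanish identically.
Equation (\ref{Q}) gives $\Re\hat F=0$ as well, so $F=0$, a contradiction.
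For $Q_-$ we exchange the real and imaginary parts. This proves
(\ref{coercive}).

{\it The sum over multipoles.} Expand
${\cal K}_\sigma=\sum{\cal K}_{ij}T_i(t/R)T_j(t'/R)$. By the estimates on
its derivatives, ${\cal K}_{ij}=O[k_c^{-J}(1+i)^{-J}(1+j)^{-J}]$ for every
$J$. The derivatives of $T_j$ of any fixed order grow polynomially with $j$
on $[-1,1]$, so $|\int F\,T_j(t/R)\,dt|\le C'(1+j)^b\|F\|_*$ for some fixed
$b$. The term $(i,j)$ enters only multipoles with $l\le2+\min(i,j)$. Taking
the squeezed covariance as $\Sigma_0$, we obtain
\be
\cN\le CC'^2\sum_\sigma\sum_{i,j}[3+\min(i,j)]^2(1+i)^b(1+j)^b\,
|{\cal K}_{ij}|=O(k_c^{-J}).
\ee
Together with Eq.~(\ref{DN}) and $D\le1$, this gives the stated decay.

Finally, the covariance of each mode of the field (\ref{comp}) is
proportional to $(2-w)\,s_k\otimes s_k+w\,\Re g_k\otimes\Re g_k$, which is
at least half the squeezed one. So $\lambda_j\ge-1/2$. Since $\cN$ is
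finite, so is the relative entropy, and $D<1$. \qed

{\it Proof of (b).} Choose a smooth nonzero TT tensor $t_{ab}({\bf x})$
supported in $|{\bf x}|<R-\eta_m$. Such tensors exist because $k^4$ times
the TT projector is a polynomial in ${\bf k}$, and hence a differential
operator. Let $v_{ab}$ solve the wave equation for $\mu_{ab}$ with
$v_{ab}=0$ and $v_{ab}'=t_{ab}$ at $\eta=0$. By causality, $v_{ab}$ is
supported inside the observed ball at $\eta_m$. The observer can therefore
evaluate the conserved Wronskian
\be
W=\int\left(\mu_{ab}v'_{ab}-\mu'_{ab}v_{ab}\right)d^3x
=\int\mu_{ab}(0,{\bf x})\,t_{ab}({\bf x})\,d^3x .
\ee
For the squeezed field $W=0$, because $s_k$ vanishes at $\eta=0$. For the
field (\ref{comp}) the variance of $W$ is proportional to
$\int d^3k\,k^{-1}n_k\,w\,|\hat t_{ab}|^2$. This is positive because
$\hat t_{ab}$ is analytic and nonzero. Testing whether $W=0$ identifies the
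field with certainty. \qed

\subsection{Is the squeezing ever observable?}

Theorem~\ref{t:frw} turns the partner picture of Refs.~\cite{CP,M26} into a
statement about all measurements. The members of a pair are $2\eta_m$ apart,
and certain detection is possible when the observed ball can hold both. The
tails produced by scattering do reach a smaller ball, but they are smooth
and reveal almost nothing about the phases of short waves.

Every experiment deployed from a point at a time $\eta_->0$ has $R<\eta_m$,
however long it runs. If there is a future event horizon, one ball serves
for all durations, so the constants $C_J$ do not depend on the duration. For
the bands of ground and space interferometers $k_c\eta_m$ exceeds $10^{14}$.

Looking into the past is different. Light emitted at $\eta_e$ and received
at $\eta_0$ travels within the domain of dependence of a ball of radius
$\eta_0-\eta_e$ at time $\eta_e$. Measurements of the waves along such paths
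fall under part (a) if
\be
\eta_e>\eta_0/2 ,
\ee
which in $\Lambda$CDM corresponds to source redshifts below about $3.7$.
This covers pulsar timing, as well as astrometry of sources within that
redshift. The last scattering surface lies far on the other side of the
threshold, which is why the CMB can be sensitive to the phases
\cite{AFP,BG}.

\appendix

\section{Multipole form of the relic background}
\label{a:multi}

Let ${\bf n}$ be a unit vector. Choose unit circular polarization tensors
with $e^A_{ab}(-{\bf n})=e^A_{ab}({\bf n})^*$, and put
$a_{ab}=\sum_Ae^A_{ab}a_A$. Up to a constant factor, the mode expansion of
the field is
\be
h_{ab}(\eta,{\bf x})=\int d^2\Omega_n\,
\xi_{ab}(\eta-{\bf n}\cdot{\bf x},{\bf n}),\qquad
\xi_{ab}(u,{\bf n})=\frac1{\sqrt2}\int_0^\infty dk\,k^{3/2}
a_{ab}(k{\bf n})e^{-iku}+{\rm h.c.}
\label{plane}
\ee
Expand $\xi_{ab}=\sum\xi_{lm\sigma}(u)Y^{lm\sigma}_{ab}({\bf n})$ in real
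orthonormal TT tensor harmonics \cite{Thorne}. For each $l\ge2$ and $m$
there are two. The Cartesian components of the electric harmonic are
combinations of scalar harmonics of degrees $l$ and $l\pm2$. Those of the
magnetic harmonic have degrees $l\pm1$. One of the two is therefore even and
the other odd, and we label them by $Y(-{\bf n})=\sigma Y({\bf n})$. Both
are orthogonal to polynomials in ${\bf n}$ of degree less than $l-2$.

In Eq.~(\ref{state}) we have $\delta^3({\bf k}\mp{\bf k}')
=k^{-2}\delta(k-k')\delta^2({\bf n},\pm{\bf n}')$. It follows that different
multipoles are uncorrelated, and that
\be
\langle\xi_{lm\sigma}(F)^2\rangle=\int_0^\infty dk\,k
\left[\left(n_k+\tfrac12\right)|\hat F|^2
+\sigma\Re\big(c_k\hat F^2\big)\right].
\label{xivar}
\ee
With $\psi=\xi'$ this gives Eq.~(\ref{var}).

The electric curvature is ${\cal E}_{ab}=-\frac12h''_{ab}$. Smearing it with
a test tensor $f^{ab}$ supported in the diamond gives
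$\sum\psi_{lm\sigma}(F_{lm\sigma})$, where for any smooth function $\chi$
\be
\int F_{lm\sigma}\,\chi\,du=-\frac12\int d^4x\,f^{ab}\int d^2\Omega_n\,
Y^{lm\sigma}_{ab}({\bf n})\,\chi'(\eta-{\bf n}\cdot{\bf x}).
\ee
In the diamond, $\eta-{\bf n}\cdot{\bf x}$ lies between $\eta_-$ and
$\eta_+$. If $\chi$ is a polynomial of degree at most $l-2$, the angular
integral vanishes. The magnetic curvature is obtained by rotating each
polarization through $45^\circ$, which exchanges the two harmonics up to a
sign. This proves property (i). Property (ii) holds because only the five
electric harmonics with $l=2$ have nonzero angular averages.

The same argument applies to $h_{ab}$ and $h'_{ab}$ smeared over a ball,
with $\chi$ itself now appearing under the angular integral. The resulting
$F_{lm\sigma}$ is orthogonal to polynomials of degree less than $l-2$. If
$\sigma=-1$ it is also orthogonal to constants, since odd harmonics average
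to zero.

\section{Sums and integrals}
\label{a:sums}

{\it Equation (\ref{trace}).} Differentiating
$\sum_{j\in\mathbb Z}I_j(z)^2e^{ij\theta}=I_0(2z\cos\frac\theta2)$ twice
gives $\sum_{j\ge1}j^2I_j^2=\frac14zI_1(2z)$. Two uses of
$2jI_j=z(I_{j-1}-I_{j+1})$, with a shift of the summation index, give
\be
\sum_{j\ge1}j^3I_j^2=\frac z2\sum_{j\ge1}jI_j(I_{j-1}+I_{j+1})
=\frac{z^2}4\sum_{j\ge1}(I_{j-1}^2-I_{j+1}^2)=\frac{z^2}4(I_0^2+I_1^2).
\ee
Therefore
\be
\sum_j2j(j+4)G_{jj}=\int_0^\infty dz\,e^{-2z/r}
\left[z\big(I_0(z)^2+I_1(z)^2\big)+4I_1(2z)\right].
\ee
The last term integrates to $2/\sqrt{1-r^2}-2$. For the rest we use
$z(I_0^2+I_1^2)=\frac12[z(I_0^2)']'$ and
$\int_0^\infty e^{-2z/r}I_0^2\,dz=rK(r)/\pi$. The result is
$(r/\pi)\,dK/dr=[E/(1-r^2)-K]/\pi$, as claimed.

{\it Equation (\ref{wiener}).} Put $y=(v+v')/2$ and
$\phi(y)=\Phi(2\eta_m+Ty)$. Write
\be
\phi(y)=\phi_e+\phi_o\sin\frac{\pi y}2+\theta(y),\qquad
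\phi_{e,o}=\tfrac12[\phi(1)\pm\phi(-1)],\qquad
\theta=\sum_{n\ge1}\theta_n\sin\frac{n\pi(y+1)}2 .
\ee
The terms have $|z|=0$, $\pi/4$ and $n\pi/4$ respectively. Since
$\theta(\pm1)=0$, we have $\sum(n\pi/2)^4\theta_n^2=\|\theta''\|_2^2$. The
Cauchy--Schwarz inequality then gives
\be
\sum_n\left(5+\frac{n\pi}4\right)|\theta_n|
\le\left(\frac{20}{\sqrt{90}}+\frac1{\sqrt6}\right)\|\theta''\|_2
\le2.517\left(\sqrt2\max|\phi''|+\frac{\pi^2}4|\phi_o|\right).
\ee
The full sum is thus at most $5|\phi_e|+12|\phi_o|+3.6\max|\phi''|$. Finally
$|\phi_e|+|\phi_o|\le\max|\Phi|$ and $\phi''=T^2\Phi''$.

{\it Decay of $\Phi$.} We bound $\int_0^\infty k^pMe^{-ik\tau}dk$ for $p=1$
and $p=3$, splitting the range at $k_*=2/\tau\ge1/\eta_+$. The lower part is
at most $Bk_*^{p+1}/2$. For $k\ge k_*$, Leibniz's rule gives
$|(k^pM)^{(i)}|\le L_iBk^{p-i}$. Starting from $i=0$, the constants are
$L_i=1,2,3,4$ for $p=1$ and $L_i=1,4,13,34,73,136$ for $p=3$. We integrate
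by parts $p+2$ times, with $\tau\to\tau-i0$. The whole integral is then
bounded by
\be
\frac{B}{\tau^{p+1}}\left[2^p+\sum_{i=0}^{p+1}2^{p-i}L_i
+\frac12L_{p+2}\right].
\ee
The bracket equals $9.5$ for $p=1$ and $196.5$ for $p=3$.

\section{Distinguishing between two Gaussian quantum states}
\label{a:gauss}

Theorem 8 of Ref.~\cite{Bittel} bounds the trace distance between zero-mean
Gaussian states by $\frac{1+\sqrt3}8
\operatorname{tr}[(\Sigma_0^{-1}+\Sigma_1^{-1})|\Sigma_0-\Sigma_1|]$. We
need a version that does not depend on the choice of basis. We obtain it by
the same method of differentiating along a path of Gaussian states.

\begin{lemma}
If $\cN<1$, then $D\le\frac{1+\sqrt3}8\ln\frac1{1-\cN}$.
\end{lemma}

\begin{proof}
The Weyl algebras of finite families of observables have a dense union, so
it is enough to treat one such family. Observables of zero variance can be
discarded, since in our applications they vanish in both states. A finite
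family consists of canonical pairs together with commuting variables; traces
below include integration over the latter.

Choose a basis $X_j$ in which $\Sigma_0=1$ and
$\Sigma_1=\operatorname{diag}(1+\lambda_j)$. The uncertainty relation is
preserved under convex combinations, so for $0\le t\le1$ there is a Gaussian
state $\rho_t$ with characteristic function
\be
\langle e^{i\zeta\cdot X}\rangle
=\exp\Big[-\tfrac12\sum_j(1+t\lambda_j)\zeta_j^2\Big].
\ee
Because the commutators are numbers,
$\frac12\{X_j,e^{i\zeta\cdot X}\}=-i\,\partial e^{i\zeta\cdot X}/
\partial\zeta_j$. Put $Z_j=X_j/\sqrt{1+t\lambda_j}$. Comparing
characteristic functions gives
\be
\frac{d\rho_t}{dt}=\sum_j\frac{\lambda_j}{2(1+t\lambda_j)}
\left[\tfrac14\{Z_j,\{Z_j,\rho_t\}\}-\rho_t\right].
\ee
The bracket equals $\frac12Z_j\rho_tZ_j+\frac14\{Z_j^2-2,\rho_t\}$. In the
state $\rho_t$, $Z_j$ is a standard normal variable. Hence
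$\|Z_j\rho_tZ_j\|_1=1$ and
$\|(Z_j^2-2)\rho_t\|_1\le\langle(Z_j^2-2)^2\rangle^{1/2}=\sqrt3$, so the
bracket has trace norm at most $(1+\sqrt3)/2$. Integrating over $t$,
\be
\tfrac12\|\rho_1-\rho_0\|_1\le\frac{1+\sqrt3}8\sum_j|\ln(1+\lambda_j)|
\le\frac{1+\sqrt3}8\ln\frac1{1-\cN},
\ee
where the last step uses $\prod_j(1-|\lambda_j|)\ge1-\sum_j|\lambda_j|$.
\end{proof}

The bound is convex in $\cN$, vanishes at $\cN=0$, and is less than $1/4$ at
$\cN=1/2$. This proves Eq.~(\ref{DN}).

\end{document}
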